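\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\renewcommand{\P}{P^\bullet}

\begin{document}

\title[The derived classification of gentle algebras]{A short proof of the derived classification of gentle algebras via generic gluings}
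\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gentle algebra determines a marked surface with a line field. Amiot, Plamondon and Schroll, and independently Opper, proved that this is a complete derived invariant. We give a short proof, valid over any field and in any global dimension, which uses neither the classification of indecomposable complexes nor the geometric model of the derived category. A perfect complex is glued from filtered complexes of vector spaces, one for each polygon of the surface. The gluing of a tilting complex is generic, and one determinant shows that a generic gluing is a union of curves.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Rickard's theorem \cite{Ric} turns the comparison of derived categories into the study of tilting complexes. Gentle algebras \cite{AS} are one of the few large families for which this has led to a full classification. A first numerical invariant was found in \cite{AG}. The link with Fukaya categories \cite{HKK,LP} then brought in an oriented surface $S$, with marked boundary $M$ and a line field $\eta$, and gave a sufficient condition for derived equivalence. The final answer is due to Amiot, Plamondon and Schroll \cite[Theorem 4.1]{APS} and, independently, to Opper \cite[Theorem B]{Opp}.

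\begin{theorem}[Theorem \ref{thm:main}]
Let $A$ and $A'$ be gentle algebras over a field, with associated surfaces $(S,M,\eta)$ and $(S',M',\eta')$. They are derived equivalent precisely when some orientation-preserving homeomorphism $(S',M')\to(S,M)$ carries $\eta'$ to a line field homotopic to $\eta$ or, equivalently, preserves the winding numbers of all simple closed curves.
\end{theorem}

Both original proofs rest on the geometric model of \cite{OPS}. That model rests in turn on three substantial results: the classification of all indecomposable complexes through a tame matrix problem \cite{BM,BD}, a basis of the morphisms between them \cite{ALP}, and the computation of mapping cones \cite{CPS}. The version for homologically smooth graded algebras \cite{JSW} likewise starts from a classification of objects, that of \cite{HKK}.

The proof in this paper needs none of these results. Beyond textbook homological algebra and surface topology, it uses Rickard's theorem and the fact that a morphism of smooth irreducible varieties is dominant if its differential is surjective at one point.

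The idea is to cut a complex $T$ along the arcs which divide $S$ into polygons. In each polygon we find a filtered complex of vector spaces, and this is a direct sum of \emph{chords}. The ways of gluing these pieces back form an irreducible variety, in which $T$ has an open orbit if $\Hom(T,T[1])=0$. On the other hand, a generic gluing is equivalent to one which joins chords end to end. So $T$ is a union of curves (Proposition \ref{prop:rigid}). This argument replaces the matrix problem. The linear map $\delta$ which gives the tangent spaces to the orbits also computes all self-extensions of a union of arcs, and there it splits into bidiagonal matrices (Proposition \ref{prop:ext}). Finally, homology modulo $2$ replaces the inductive count of arcs and the Poincar\'e--Hopf estimate of \cite{APS}.

Several ingredients come from earlier work. The plan of identifying tilting complexes with graded dissections, and of grading a dissection by a function on the marked points, is that of \cite{APS}; see also \cite{Opp}. The description of a complex by pieces and gluings is the category of triples of Burban and Drozd \cite{BD}. Open orbits of complexes without self-extensions are a classical tool, see \cite{HS}. The closest relatives of Proposition \ref{prop:rigid} known to us concern modules: they are Carroll's description of generic modules by up-and-down graphs \cite{Car} and the laminations of \cite{GLS}. The kernels and cokernels in Proposition \ref{prop:ext} are versions of the graph maps and quasi-graph maps of \cite{ALP}, and morphisms are computed by a local-to-global method, for Ginzburg algebras, in \cite{Chr}. Our contribution is the direct genericity argument on the variety of gluings, and the self-contained proof that it makes possible.

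\medskip

Section \ref{sec:surfaces} sets up the surface and proves two topological lemmas. In Section \ref{sec:chords} we cut complexes into chords. Tilting complexes are determined in Section \ref{sec:tilting}, and the theorem follows in Section \ref{sec:main}. Section \ref{sec:numerical} records its numerical form, and Section \ref{sec:examples} contains two examples.

\section*{Conventions}

We work over a field $k$, and equivalences are $k$-linear. Gentle algebras are finite-dimensional. We take them to be connected, which is no loss since a derived equivalence matches blocks. Modules are left modules. In path algebras and endomorphism algebras, $fg$ means $f$ followed by $g$, so that $\End_A(A)=A$. The degree of a homogeneous vector $x$ is $|x|$. Corners of surfaces are tacitly rounded.

\section{Ribbon graphs, line fields and dissections}\label{sec:surfaces}

\subsection{The ribbon graph of a gentle algebra}

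We use the standard matrix description of gentle algebras, see \cite{BD,Sch}.

\begin{definition}
An \emph{ordered ribbon graph} $\Gamma$ is a finite set of \emph{half-edges}, with a fixed-point-free involution $h\mapsto\bar h$ and a partition into non-empty totally ordered subsets, the \emph{vertices}. The \emph{edges} are the pairs $e=\{h,\bar h\}$. We write $V$ and $E$ for the sets of vertices and edges. Inside the product over all $v\in V$ of the algebras of $v\times v$ matrices, let $A(\Gamma)$ be the span of the matrix units $\varepsilon_{hh'}$ with $h<h'$ and of the idempotents $\varepsilon_e=\varepsilon_{hh}+\varepsilon_{\bar h\bar h}$.
\end{definition}

The quiver of $A(\Gamma)$ has vertex set $E$ and an arrow $\varepsilon_{hh'}$ whenever $h'$ is the successor of $h$. The relations are the vanishing products of two arrows, and this bound quiver is gentle. Conversely, given a gentle bound quiver, list the vertices visited by each maximal non-zero path of positive length, and add one-element lists until every vertex occurs exactly twice. These lists form an ordered ribbon graph, and the two constructions are mutually inverse. The next lemma is well known (see for instance \cite[Lemma 2.38]{HWY}).

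\begin{lemma}\label{lem:unique}
If $A(\Gamma)\cong A(\Gamma')$, then $\Gamma\cong\Gamma'$.
\end{lemma}

\begin{proof}
Passing to the graded algebras of the radical filtrations, we get an isomorphism which preserves path length. It matches the idempotents $\varepsilon_e$ and acts on arrows by an invertible matrix $m$. A non-zero term of $\det m$ gives an isomorphism of quivers $\alpha\mapsto\alpha'$ with all $m_{\alpha\alpha'}\neq0$. If $\alpha'\beta'\ne0$, this path has coefficient $m_{\alpha\alpha'}m_{\beta\beta'}$ in the image of $\alpha\beta$, so $\alpha\beta\neq0$. Both algebras have equally many non-zero paths of length two, so the bound quivers are isomorphic.
\end{proof}

\subsection{The surface and its line field}

For a vertex $v=\{h_1<\dots<h_m\}$, let $D_v$ be the rectangle $[0,m]\times[0,1]$ with small open discs around $(0,1),\dots,(m,1)$ removed. Label the remaining top segments $h_1,\dots,h_m$ from right to left, and label the bottom segment $\infty$. These are the \emph{sides} of the polygon $D_v$, and $\infty$ is its \emph{marked side}. The order $h_1<\dots<h_m<\infty$ runs counter-clockwise.
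\[
\begin{tikzpicture}[scale=1.5,>=stealth]
\foreach \y in {0.2,0.4,0.6,0.8} \draw[gray!40] (0,\y)--(3,\y);
\draw (0,0)--(0,0.85) arc (-90:0:0.15);
\draw (0.85,1) arc (180:360:0.15);
\draw (1.85,1) arc (180:360:0.15);
\draw (2.85,1) arc (180:270:0.15)--(3,0);
\foreach \x/\n in {0/3,1/2,2/1} \draw[red,thick] (\x+0.15,1)--node[above,black]{$h_{\n}$}(\x+0.85,1);
\draw[very thick] (0,0)--node[below]{$\infty$}(3,0);
\draw[blue,thick,->] (2.5,1) arc (0:-180:0.5);
\draw[blue,thick,->] (0.5,1)--(0.5,0);
\end{tikzpicture}
\]
Glue each side $h$ to the side $\bar h$ by a half-turn; we still regard $h$ and $\bar h$ as different sides. The result is a compact oriented surface $S$, on which the horizontal direction defines a line field $\eta$. Let $M\subset\partial S$ be the union of the marked sides, and let $\Delta^*$ be the union of the glued sides. The vertical arcs through the midpoints of the glued sides form a set $\Delta$ indexed by $E$, and $M\cup\Delta$ is a deformation retract of $S$. An \emph{isomorphism} $(S',M')\to(S,M)$ is an orientation-preserving diffeomorphism taking $M'$ to $M$.

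\begin{remark}
Shrinking each marked side to a $\circ$-point, and each removed disc to a $\bullet$-point, gives the marked surface of \cite{APS} with its dual dissections $\Delta$ and $\Delta^*$. Its punctures come from the boundary circles disjoint from $M$. The horizontal lines become the foliation which defines $\eta(\Delta^*)$ there. As homeomorphisms of surfaces are isotopic to diffeomorphisms, our isomorphisms correspond, up to isotopy, to the orientation-preserving homeomorphisms of marked surfaces of \cite{APS}.
\end{remark}

Let $\gamma$ be an immersed curve which is closed, or transverse to $\eta$ at its ends. Its \emph{winding number} $w_\eta(\gamma)$ is the signed number of times that its tangent line passes through $\eta$, clockwise passages being positive. A simple path in $D_v$ from a side $a$ to a side $b>a$ is isotopic to one of the two kinds in the picture, so
\begin{equation}\label{eq:winding}
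w_\eta=1\ \text{ if } b\neq\infty,\qquad w_\eta=0\ \text{ if } b=\infty.
\end{equation}

\subsection{Arc systems and dissections}

An \emph{arc system} $\Theta$ is a finite set of disjoint embedded arcs which meet $\partial S$ transversally, exactly at their endpoints, in the interior of $M$. It defines an ordered ribbon graph $\Gamma_\Theta$. The edges are the arcs, the half-edges are their endpoints, and a vertex is the set of endpoints on one marked side, ordered from right to left. For example, $\Gamma_\Delta=\Gamma$.

\begin{definition}
An arc system $\Theta$ is a \emph{dissection} if $\Theta=\Psi(\Delta')$ for an isomorphism $\Psi:(S',M')\to(S,M)$, where $S'$, $M'$ and $\Delta'$ come from an ordered ribbon graph $\Gamma'$.
\end{definition}

In this case $\Gamma_\Theta\cong\Gamma'$, and $M\cup\Theta$ is a deformation retract of $S$.

\begin{lemma}\label{lem:dissection}
An arc system $\Theta$ whose arcs form a basis of $H_1(S,M;\bF_2)=\bF_2^E$ is a dissection.
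\end{lemma}

\begin{proof}
Let $N$ be a regular neighbourhood of $M\cup\Theta$. The hypothesis says that $H_*(N,M;\bF_2)\to H_*(S,M;\bF_2)$ is bijective, so $H_*(S,N;\bF_2)=0$. In particular $N$ is connected and every marked side meets $\Theta$. Being made of a disc for each marked side and a band for each arc, $N$ is the surface of $\Gamma_\Theta$.

Let $R$ be a component of the closure of $S\setminus N$. By excision, $H_*(R,R\cap N;\bF_2)=0$. Thus $R\cap N$ is one interval or one circle, and $\chi(R)=\chi(R\cap N)$. So $R$ is a disc attached along an interval, or an annulus attached along one of its boundary circles. Such collars can be absorbed into $N$ by a diffeomorphism fixing $M\cup\Theta$.
\end{proof}

\begin{lemma}\label{lem:linefield}
For an isomorphism $\Psi:(S',M')\to(S,M)$, the following are equivalent:
\begin{enumerate}
\item the line fields $\Psi_*\eta'$ and $\eta$ are homotopic;
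\item $w_\eta(\Psi(c))=w_{\eta'}(c)$ for every simple closed curve $c$ on $S'$;
\item there is a function $n:V\to\bZ$ such that $w_\eta(\gamma)=n(v)-n(u)$ for every arc $\gamma$ of $\Psi(\Delta')$, running from the marked side of $D_u$ to that of $D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha:S\to\bR/\pi\bZ$ be the clockwise angle from $\eta$ to $\theta=\Psi_*\eta'$. It vanishes on $M$, to which both fields are tangent. Along a closed curve, or an arc with ends on $M$, the degree of $\alpha$ is $w_\eta-w_\theta$. Moreover $w_\theta$ vanishes on the arcs of $\Psi(\Delta')$, which are transverse to $\theta$.

Now each condition says that $\alpha$ is null-homotopic. For (1) this is clear. For (2) it holds because simple closed curves generate $H_1(S;\bZ)$. Condition (3) says that $\alpha$ lifts to $\bR$ on the deformation retract $M\cup\Psi(\Delta')$, with value $\pi n(v)$ on the marked side of $D_v$.
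\end{proof}

\section{Complexes, chords and strings}\label{sec:chords}

From now on $A=A(\Gamma)$ and $P_e=A\varepsilon_e$. We choose one half-edge $h$ in each edge.

\subsection{Cutting a complex along the dual dissection}

A \emph{filtered complex} at $v=\{h_1<\dots<h_m\}$ is a finite-dimensional complex $U$ of vector spaces with subcomplexes $U=F_{h_1}\supseteq\dots\supseteq F_{h_m}\supseteq F_\infty=0$, whose successive quotients $\gr_{h_1}U,\dots,\gr_{h_m}U$ have zero differential. We also put $\gr_\infty U=H^*(U)$. We write $\Hom^*(U,U')$ for the cohomology of the complex of filtration-preserving maps. Each of its elements $f$ induces a map $\gr_sf$ for every side $s$ of $D_v$.

Every object of $K^b(\proj A)$ is isomorphic to a \emph{minimal} complex, that is, one whose differential has entries in the radical. Write such a complex as $X=\bigoplus_eP_e\otimes X_e$ with graded vector spaces $X_e$. Put $X_h=X_{\bar h}=X_e$ and $X_v=\bigoplus_{h\in v}X_h$. Since $\Hom_A(P_e,P_{e'})=\varepsilon_eA\varepsilon_{e'}$, an $A$-linear map $X\to Y$ is a family of block triangular maps $X_v\to Y_v$ whose diagonal blocks at $h$ and $\bar h$ agree. Such families are composed vertex by vertex. Hence a minimal complex amounts to
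\begin{itemize}
\item a filtered complex $X_v$ at each vertex, with $F_h=\bigoplus_{h'\geq h}X_{h'}$, and
\item a \emph{gluing}, that is, a degree zero isomorphism $\gr_{\bar h}\to\gr_h$ for each edge.
\end{itemize}
The endomorphism complex of $X$ is the kernel of the surjective map of complexes which sends a family $f$ of filtration-preserving maps to
\[
\delta(f)=(\gr_hf-\gr_{\bar h}f)_{e\in E}\in\bigoplus_{e}\End_k(X_e).
\]
The target has zero differential, so we obtain a long exact sequence
\begin{equation}\label{eq:les}
\begin{split}
\cdots\to\Hom(X,X[n])\to\bigoplus_{v}\Hom^n(X_v,X_v)&\xrightarrow{\ \delta^n\ }\bigoplus_{e}\End_k^n(X_e)\\
&\to\Hom(X,X[n+1])\to\cdots.
\end{split}
\end{equation}

\subsection{Chords}

Let $a<b$ be sides of $D_v$. If $b\neq\infty$, a \emph{chord} $[a,b]$ is a filtered complex with basis $p$ and $q=dp$, placed at levels $a$ and $b$ of the filtration. A chord $[a,\infty]$ has the single basis vector $p$, at level $a$. The degree of $p$ is arbitrary. In both cases $\gr_a$ and $\gr_b$ are lines with given basis vectors, the \emph{ends} of the chord, and the other $\gr_s$ vanish. We draw the chord as a simple path from side $a$ to side $b$. By \eqref{eq:winding}, the degree increases from one end to the other by the winding number of this path.

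Two chords are \emph{parallel} if they join the same two sides. They are \emph{interlaced} if they join four distinct sides which alternate around $D_v$. For chords $c,c'$ with a common side $s$, we write $c<_sc'$ if, going counter-clockwise from $s$, we meet the other side of $c$ strictly before the other side of $c'$. Part (1) below is the usual normal form of a filtered complex \cite{Bar}.

\begin{lemma}\label{lem:chords}
\begin{enumerate}
\item Every filtered complex is a direct sum of chords.
\item Let $c,c'$ be chords with a common side $s$. If $c'<_sc$, then $\Hom^*(c,c')=0$. Otherwise this space has dimension one, and has a generator which, on each common side, sends the end of $c$ to plus or minus the end of $c'$.
\item Let $c,c'$ have no common side. If they are not interlaced, then $\Hom^*(c,c')=0$. If they are, then $\Hom^n(c,c')\neq0$ and $\Hom^{1-n}(c',c)\neq0$ for some $n$.
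\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any two flags in a vector space have a common adapted basis. Choose a homogeneous basis of $\im d$ adapted to the flags $(F_h\cap\im d)$ and $(dF_h)$. For each of its vectors $q$, choose a homogeneous preimage in the smallest possible $F_h$. Also extend the basis of $\im d$ to a homogeneous basis of $\ker d$ adapted to $(F_h\cap\ker d)$. Since $F_h/(F_h\cap\ker d)\cong dF_h$, all these vectors together form a basis adapted to the filtration, and it exhibits the chords.

(2) and (3). Let $c=[a,b]$ and $c'=[a',b']$. The filtration-preserving maps have the basis
\[
p\mapsto p'\ (a\leq a'),\quad q\mapsto q'\ (b\leq b'),\quad p\mapsto q'\ (a\leq b'),\quad q\mapsto p'\ (b\leq a'),
\]
where a map is present when its inequality holds and its two vectors exist. Up to signs, the differential sends the fourth map to the sum of the first two, and each of the first two to the third. So the cohomology vanishes except in two cases, in which it has dimension one:
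\begin{itemize}
\item $a\leq a'<b\leq b'$, with generator $p\mapsto p'$, $q\mapsto\pm q'$, of degree $|p'|-|p|$;
\item $a'<a\leq b'<b$, with generator $p\mapsto q'$, of degree $|p'|-|p|+1$.
\end{itemize}
Taking $a=a'$, $b=b'$, $a=b'$ and $b=a'$ in turn gives (2). Taking four distinct sides gives (3).
\end{proof}

\subsection{Strings}

A \emph{string} is a non-trivial reduced edge path in $\Gamma$, taken up to reversal. We draw it as a curve in $S$ with ends on $M$ which crosses the corresponding glued sides in turn. Its \emph{nodes} are these crossings, and its \emph{points} are its nodes and its two endpoints. As the path is reduced, the piece between two consecutive points joins two different sides of a polygon, and we draw it as a chord.

A \emph{grading} gives each point an integer degree, which increases along each piece by the winding number. Gradings exist and are unique up to a constant. If $\gamma$ runs from $x$ to $y$, then
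\begin{equation}\label{eq:degree}
|y|-|x|=w_\eta(\gamma).
\end{equation}
Gluing the chords of a graded string $\gamma$ end to end gives a minimal complex $\P_\gamma$, with one indecomposable projective for each node. A single edge $e$ gives a shift of $P_e$. Modulo $2$, the class of $\P_\gamma$ in $K_0(K^b(\proj A))=\bZ^E$ is the class of $\gamma$ in $H_1(S,M;\bF_2)=\bF_2^E$, since both count the nodes on each edge.

\section{Tilting complexes}\label{sec:tilting}

An object $T$ of $K^b(\proj A)$ is a \emph{tilting complex} if $\Hom(T,T[n])=0$ for $n\neq0$ and its direct summands generate $K^b(\proj A)$ as a triangulated category. Rickard's theorem \cite{Ric} states that a finite-dimensional algebra $B$ is derived equivalent to $A$ if and only if $B\cong\End(T)$ for a tilting complex $T$. For such a $T$, it also provides a triangle equivalence $K^b(\proj B)\to K^b(\proj A)$ sending $B$ to $T$.

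We call a family of graded strings \emph{level} if, on each marked side, all its endpoints have the same degree. This section proves the following.

\begin{theorem}\label{thm:tilting}
If a level family of graded strings forms a dissection $\Theta$, then $\bigoplus_{\gamma\in\Theta}\P_\gamma$ is a tilting complex with endomorphism algebra $A(\Gamma_\Theta)$. If $k$ is algebraically closed, then every basic tilting complex is isomorphic to one of this form.
\end{theorem}

\subsection{Generic gluings}

\begin{proposition}\label{prop:rigid}
Let $k$ be algebraically closed. Every $T\in K^b(\proj A)$ with $\Hom(T,T[1])=0$ is isomorphic to a direct sum of complexes $\P_\gamma$.
\end{proposition}

\begin{proof}
We use twice the following fact: if a morphism of smooth irreducible varieties has surjective differential at one point, then its image contains a dense open set.

\smallskip
\noindent\emph{Step 1: the gluing of $T$ is generic.} Take $T$ minimal, and decompose each $T_v$ into chords. Let $Z$ be the variety of all gluings of the $T_v$, and let $T^g$ be the complex defined by $g\in Z$. Let $G$ be the product of the automorphism groups of the filtered complexes $T_v$. Both $Z$ and $G$ are open subsets of vector spaces. The group $G$ acts on $Z$ by $(u\cdot g)_e=\gr_hu\circ g_e\circ(\gr_{\bar h}u)^{-1}$, and $T^{u\cdot g}\cong T^g$. The tangent space of $Z$ at $g$ is $\bigoplus_e\End^0_k(T^g_e)$, and the differential of $u\mapsto u\cdot g$ at the identity is $f\mapsto\delta(f)$. For the gluing of $T$, it is surjective by \eqref{eq:les}. So the orbit of this gluing contains a dense open subset of $Z$.

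\smallskip
\noindent\emph{Step 2: gluing end to end.} On each side $s$, choose a total order $\prec_s$ of the ends of chords. We require that it refine $<_s$, and that parallel chords come in opposite orders on their two sides. For each edge and each degree, match the ends on $h$ with the ends on $\bar h$ by the order-reversing bijection, and call the matched pairs \emph{nodes}. Let $Z_0\subseteq Z$ be the torus of gluings which send each end to a non-zero multiple of its partner. We claim that $G\cdot Z_0$ contains a dense open subset of $Z$. It suffices to find $g\in Z_0$ such that $\delta^0$ is surjective modulo the tangent space of $Z_0$.

Number the nodes of each edge and degree by integers $j(x)$ increasing with $\prec_h$. For $t\in k^\times$, let $g$ send the end of $x$ on $\bar h$ to $t^{j(x)}$ times its end on $h$. For nodes $x,y$ of the same degree on an edge $\{s,\bar s\}$, let $E^s_{xy}$ be the matrix unit $x\mapsto y$ in the basis of ends on $s$. By the choice of $g$,
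\begin{equation}\label{eq:scale}
E^{\bar s}_{xy}=t^{|j(x)-j(y)|}\,E^s_{xy}\qquad\text{whenever }x\prec_sy.
\end{equation}
The diagonal units span the tangent space of $Z_0$. If $x\neq y$, then $x\prec_sy$ for exactly one half-edge $s$ of the edge, and we put $E_{xy}=E^s_{xy}$. These elements form a basis of a complement.

With this $s$, let $c$ and $c'$ be the chords ending at $x$ and $y$ on $s$. Lemma \ref{lem:chords}(2) gives a map $f_{xy}:c\to c'$ of degree zero with $\gr_sf_{xy}=E_{xy}$. There is a second term in $\delta(f_{xy})$ only if $c$ and $c'$ are parallel and end at nodes $x'$ and $y'$ on their other side $r$. In that case $y'\prec_rx'$, so $x'\prec_{\bar r}y'$, and \eqref{eq:scale} shows that this term is $\pm E^r_{x'y'}=\pm t^mE_{x'y'}$ with $m>0$. Thus
\[
\delta(f_{xy})=\pm E_{xy}\qquad\text{or}\qquad\delta(f_{xy})=\pm E_{xy}\pm t^mE_{x'y'}.
\]
The determinant of these vectors in the basis $(E_{xy})$ is a polynomial in $t$ with constant term $\pm1$. It is non-zero for some $t\in k^\times$, which proves the claim.

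\smallskip
\noindent\emph{Step 3: conclusion.} Two dense open sets meet, so $T\cong T^g$ for some $g\in Z_0$. The chords of $T^g$, joined at the nodes, form strings and closed curves. Let $f\in\bigoplus_v\Hom^0(T_v,T_v)$. Its component from a chord $c$ to itself is a scalar $\lambda_c$, and the diagonal coefficient of $\delta(f)$ at a node joining $c$ to $c'$ is $\pm(\lambda_c-\lambda_{c'})$. Along a closed curve these coefficients would satisfy a linear relation, whereas $\delta^0$ is surjective. So there are only strings. Rescaling the chords of each string one after another makes all the gluing scalars equal to $1$.
\end{proof}

\subsection{Self-extensions of strings}

In the next two statements $k$ is arbitrary.

\begin{proposition}\label{prop:ext}
Let $X=\bigoplus_i\P_{\gamma_i}$, where the $\gamma_i$ are pairwise distinct graded strings. Then $\Hom(X,X[n])=0$ for all $n\neq0$ if and only if the family is level and can be drawn as an arc system $\Theta$. In this case $\End(X)\cong A(\Gamma_\Theta)$.
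\end{proposition}

\begin{proof}
\emph{Step 1: the blocks of $\delta$.} Let $x$ be a point on a side $s$. Follow its string from $x$ into the polygon of $s$ and on to its end, and let $I_s(x)$ be the sequence of sides through which it leaves the successive polygons. We order these sequences lexicographically: in the polygon where two of them separate, both enter by the same side $r$, and we compare their chords by $<_r$. Put $\sigma_s(x,y)=1$, $0$ or $-1$ according as $I_s(x)$ is smaller than, equal to or greater than $I_s(y)$. If $s$ is a marked side, put formally $\sigma_{\bar s}(x,y)=0$.

Starting from an ordered pair $(x,y)$ of points on $s$, follow the two strings together, in both directions, until they separate or end. We call the result a \emph{corridor}. It consists of $\ell+1$ pairs of chords, separated by $\ell\geq0$ pairs of nodes. Its \emph{degree} is $|y|-|x|$, and its two extremities carry the \emph{signs} $\sigma_s(x,y)$ and $\sigma_{\bar s}(x,y)$. These data do not depend on the starting pair within the corridor. Exchanging $x$ and $y$ negates the degree and both signs.

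Every ordered pair of nodes on one edge lies in exactly one corridor, and so does every ordered pair of chords with a common side. By Lemma \ref{lem:chords}, the map $\bigoplus_n\delta^n$ is therefore the direct sum of the zero map on the spaces $\Hom^*(c,c')$ of interlaced chords, and of one block for each corridor. This block is obtained from the $\ell\times(\ell+1)$ matrix
\[
\begin{pmatrix}\pm1&\pm1&&\\&\ddots&\ddots&\\&&\pm1&\pm1\end{pmatrix}
\]
by deleting the outer column at each extremity of sign $-1$. By \eqref{eq:les}, a corridor of degree $n$ thus contributes
\begin{itemize}
\item one dimension to $\Hom(X,X[n])$ if neither sign is $-1$, through a kernel vector with no zero coordinate;
\item nothing if exactly one sign is $-1$;
\item one dimension to $\Hom(X,X[n+1])$ if both signs are $-1$, through the cokernel.
\end{itemize}
Each string, paired with itself, gives a corridor with signs $(0,0)$. Since a non-trivial reduced path differs from its reverse, any other such corridor comes from two different gradings of one string, and has non-zero degree.

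\smallskip
\noindent\emph{Step 2: necessity.} Assume that $\Hom(X,X[n])=0$ for $n\neq0$. Two interlaced chords would contribute in degrees $n$ and $1-n$ for some $n$. So would a corridor with signs $(1,1)$ or $(-1,-1)$ together with the exchanged corridor. Hence none of these occurs. Signs $(0,0)$ are excluded for $x\neq y$ by the end of Step 1. Thus $\sigma_s(x,y)\neq\sigma_{\bar s}(x,y)$ whenever $x\neq y$, and we define
\[
x\prec_sy\iff\sigma_s(x,y)>\sigma_{\bar s}(x,y).
\]
This relation compares $I_s$ first and breaks ties by the reverse order of $I_{\bar s}$, so it is a total order. It is opposite to $\prec_{\bar s}$. We can therefore place the points on every side $s$ in the order $\prec_s$, clockwise along the boundary of the polygon, compatibly with the gluing.

Two chords with exactly one common side $s$ then have their ends on $s$ in the order $<_s$. Two parallel chords come in opposite orders on their two sides, because the two signs of their corridor are swapped when it is seen from the other side. No chords are interlaced. So the ends of two chords never alternate around a polygon, and all chords can be drawn disjointly. Finally, endpoints $x\prec_\infty y$ define a corridor with signs $(1,0)$, which contributes in degree $|y|-|x|$. Hence the family is level.

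\smallskip
\noindent\emph{Step 3: sufficiency.} Assume that the family is level and is drawn as an arc system $\Theta$. No chords are interlaced. If $x$ precedes $y$ clockwise along $s$, disjointness gives $\sigma_s(x,y)\geq0\geq\sigma_{\bar s}(x,y)$. These signs are not both zero, as two gradings of one string cannot occur in a level family. So the only corridors which contribute are one with signs $(0,0)$ for each string, and one with signs $(1,0)$ for each pair of half-edges $x<y$ of $\Gamma_\Theta$. All of them have degree zero.

The algebra $\End(X)$ acts on $\bigoplus_v\gr_\infty X_v$, which has the half-edges of $\Gamma_\Theta$ as a basis. The identity of $\P_\gamma$ acts as the idempotent $\varepsilon_\gamma$. By Lemma \ref{lem:chords}(2), the kernel vector attached to $x<y$ acts as a non-zero multiple of $\varepsilon_{xy}$. So the action sends a basis of $\End(X)$ to a basis of $A(\Gamma_\Theta)$, and these algebras are isomorphic.
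\end{proof}

\subsection{Generation}

The reduced paths of $\Gamma$ form its fundamental groupoid. We put $\P_\gamma=0$ when $\gamma$ is trivial.

\begin{lemma}\label{lem:generation}
Let $\mathcal T$ be a strictly full triangulated subcategory of $K^b(\proj A)$. The reduced paths $\gamma$ with $\P_\gamma\in\mathcal T$, for one and hence every grading, form a subgroupoid.
\end{lemma}

\begin{proof}
Two composable reduced paths and their reduced product can be written without cancellation as $u_1^{-1}u_2$, $u_2^{-1}u_3$ and $u_1^{-1}u_3$. Here the $u_i$ start at one vertex, and the non-trivial ones begin with distinct half-edges $h_i$. We show that if two of the three complexes lie in $\mathcal T$, then so does the third. This assertion is symmetric, so we may number the $u_i$ so that the $h_i$ increase and the trivial paths come last.

Grade each non-trivial $u_i$ so that its first node has degree zero. For $i<j$, the map $p\mapsto p'$ between the initial chords $[h_i,\infty]$ and $[h_j,\infty]$ has zero diagonal blocks, so it is a chain map $f_{ij}:\P_{u_i}\to\P_{u_j}$. Put $f_{ij}=0$ if $u_j$ is trivial. Taking the cone merges the two initial chords into a chord $[h_i,h_j]$. Thus in all cases the cone of $f_{ij}$ is isomorphic to $\P_{u_i^{-1}u_j}$, suitably graded. Since $f_{13}=f_{23}\circ f_{12}$, the octahedral axiom places the three cones in a triangle.
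\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
Let $\Theta$ be a level family forming a dissection. As $M\cup\Theta$ is a deformation retract of $S$, its strings freely generate the fundamental groupoid of $\Gamma$. In particular they are distinct, and by Lemma \ref{lem:generation} the $\P_\gamma$ generate every $P_e$. Proposition \ref{prop:ext} gives the rest of the first assertion.

Now let $k$ be algebraically closed and let $T$ be a basic tilting complex. By Proposition \ref{prop:rigid}, it is a sum of complexes $\P_\gamma$, with distinct graded strings since $T$ is basic. By Proposition \ref{prop:ext}, these form a level arc system $\Theta$, and $\End(T)\cong A(\Gamma_\Theta)$. Under Rickard's equivalence the $\P_\gamma$ correspond to the indecomposable projective $A(\Gamma_\Theta)$-modules, so their classes form a basis of $\bZ^E$. Reducing modulo $2$ and applying Lemma \ref{lem:dissection} shows that $\Theta$ is a dissection.
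\end{proof}

\section{The complete derived invariant}\label{sec:main}

\begin{theorem}[\cite{APS,Opp}]\label{thm:main}
Let $A$ and $A'$ be gentle algebras over a field $k$, with associated surfaces $(S,M,\eta)$ and $(S',M',\eta')$. The following are equivalent:
\begin{enumerate}
\item $A$ and $A'$ are derived equivalent;
\item there is an isomorphism $\Psi:(S',M')\to(S,M)$ with $\Psi_*\eta'$ homotopic to $\eta$;
\item there is an isomorphism $\Psi:(S',M')\to(S,M)$ with $w_\eta(\Psi(c))=w_{\eta'}(c)$ for every simple closed curve $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A=A(\Gamma)$ and $A'=A(\Gamma')$. Conditions (2) and (3) are equivalent by Lemma \ref{lem:linefield}.

Assume (1), and let $T$ be a tilting complex with $\End(T)\cong A'$. Extension of scalars preserves this situation and does not change $\Gamma$ or $\Gamma'$, so we may assume that $k$ is algebraically closed. The complex $T$ is basic because $A'$ is. By Theorem \ref{thm:tilting}, it comes from a level dissection $\Theta$ with $A(\Gamma_\Theta)\cong A(\Gamma')$. By Lemma \ref{lem:unique} we have $\Gamma_\Theta\cong\Gamma'$, so $\Theta=\Psi(\Delta')$ for an isomorphism $\Psi:(S',M')\to(S,M)$. Let $n(v)$ be the common degree of the endpoints on the marked side of $D_v$. By \eqref{eq:degree}, the function $n$ satisfies condition (3) of Lemma \ref{lem:linefield}. This proves (2).

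Assume (2). After an isotopy, the dissection $\Theta=\Psi(\Delta')$ meets $\Delta^*$ transversally in as few points as possible. No piece of an arc inside a polygon has both ends on the same side $h\neq\infty$, since an innermost such piece could be pushed across $h$. No piece has both ends on the marked side, since the arcs of $\Theta$ are non-zero in $H_1(S,M;\bF_2)$. So the arcs of $\Theta$ are strings. Take the function $n$ given by Lemma \ref{lem:linefield}. By \eqref{eq:degree}, the strings can be graded so that every endpoint on the marked side of $D_v$ has degree $n(v)$. Theorem \ref{thm:tilting} now gives a tilting complex with endomorphism algebra $A(\Gamma_\Theta)\cong A'$. This proves (1).
\end{proof}

\section{The numerical form of the invariant}\label{sec:numerical}

As in \cite{APS}, Theorem \ref{thm:main} becomes numerical when it is combined with a purely topological result of Lekili and Polishchuk. We have nothing to add to this step, and record it for completeness.

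Let $g$ be the genus of $S$. Let $c_1,\dots,c_d$ be all its boundary circles, oriented with $S$ on their right, and let $m_j$ be the number of marked sides on $c_j$. Choose simple closed curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ giving a symplectic basis of the first homology of the capped-off surface. Write $w=w_\eta$.

\begin{corollary}[{\cite[Theorem 5.4]{APS}}]
Two gentle algebras are derived equivalent if and only if the following data agree:
\begin{enumerate}
\item the genus $g$ and the multiset of pairs $(m_j,w(c_j))$;
\item if $g=1$, the integer $\gcd\big(w(\alpha_1),w(\beta_1),w(c_1)+2,\dots,w(c_d)+2\big)$;
\item if $g\geq2$, whether or not all the $w(\alpha_i)$, $w(\beta_i)$ and $w(c_j)$ are even;
\item if $g\geq2$, these numbers are all even and every $w(c_j)\equiv2\pmod 4$, the Arf invariant
\[
\sum_{i=1}^g\Big(\tfrac12w(\alpha_i)+1\Big)\Big(\tfrac12w(\beta_i)+1\Big)\pmod 2.
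\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Corollary 1.10]{LP}, two compact connected oriented surfaces with marked boundary and line fields have the same data (1)--(4) exactly when some orientation-preserving homeomorphism matches the markings and the homotopy classes of the line fields. This is condition (2) of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The graph with vertices $\{a<b\}$ and $\{\bar a<\bar b\}$ gives the Kronecker algebra. A complex $P_a^{\,m}\to P_b^{\,n}$ is a pair of matrices, one at each vertex; suppose that both have rank $m$. If $n=m$, each polygon contains $m$ parallel chords, and the gluings in $Z_0$ produce $m$ closed curves. Step 2 of Proposition \ref{prop:rigid} then says that a generic square pencil is diagonalisable. If $n=m+1$, each polygon has one more chord, which ends on the marked side. The order-reversing matching now joins all the chords into one string, and we recover the generic Kronecker block.
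\end{example}

\begin{example}
The graph with the single vertex $\{h<\bar h\}$ gives $A=k[\varepsilon]/(\varepsilon^2)$, of infinite global dimension. The complex $X=(A\xrightarrow{\varepsilon}A)$ is a string with nodes $x$ and $y$ of degrees $0$ and $1$. The corridor through $(x,y)$ has signs $(1,1)$ and contributes in degree $1$, while the exchanged corridor contributes in degree $0$. They correspond to the self-intersection of the string. The identity and the pair of endpoints contribute in degrees $0$ and $-1$. So $\Hom(X,X[n])$ has dimension $1,2,1$ for $n=-1,0,1$, and vanishes otherwise.
\end{example}

\end{document}
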